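\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\wM}{\widetilde M}
\newcommand{\wS}{\widetilde\Sigma}
\newcommand{\wU}{\widetilde U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cosmic censorship in constant curvature]
{Maximality of spacetimes of constant curvature:\\
strong cosmic censorship in dimension $2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the strong cosmic censorship conjecture, in its $C^0$ form, for vacuum
gravity in dimension $2+1$ on a closed surface of genus at least two, with any
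cosmological constant. A maximal globally hyperbolic solution has a continuous
extension if and only if one of its bending laminations has a closed leaf. This
happens only on a countable union of proper analytic subsets of the phase space.
In every dimension, we prove that a maximal globally hyperbolic spatially compact
spacetime of constant curvature with a continuous extension also has an analytic
one, across a totally geodesic horizon.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ba1,ba2}, T.~Barbot studies the spacetimes $\Gamma\backslash E(\Lambda)$,
where $\Lambda$ is a closed achronal subset of the boundary of anti-de Sitter space,
$E(\Lambda)$ is the region invisible from $\Lambda$, and $\Gamma$ is a discrete group
of isometries. This family contains BTZ multi black-holes and, when $\Lambda$ is a
circle, the globally hyperbolic spacetimes of G.~Mess \cite{mess}. A basic problem is
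left open in \cite[\S1.2]{ba2}: to decide when no part of a spacetime is missing.
Many multi black-holes turn out to embed in larger spacetimes \cite[\S10.4]{ba2}.
For globally hyperbolic spacetimes the expected answer, recalled in
\cite[Remark 1.1]{ba2}, is the strong cosmic censorship conjecture: a generic one
should embed in no larger spacetime.

The present paper solves this problem for closed Cauchy surfaces of genus at least
two, in the three geometries of constant curvature. Most of the argument works in
every dimension. The larger spacetime is not required to have constant curvature or
to satisfy any equation, and its metric is only assumed to be continuous.

\subsection{A short account of strong cosmic censorship}
Initial data for the Einstein equation determine a maximal globally hyperbolic
spacetime $M$. If $M$ can be extended, the data do not determine the fate of the
observers who leave it. The conjecture says that this is exceptional. Its strength
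depends on the regularity asked of the extension, and the $C^0$ form is the
strongest of the usual ones.

In dimension $3+1$, the $C^2$ form has been proved in symmetry classes, notably for
Gowdy spacetimes by Ringstr\"om \cite{ring}. The $C^0$ form is not expected to hold
near rotating black holes, by the work of Dafermos and Luk \cite{DL}. The study of
continuous extensions began with Sbierski's proof that the Schwarzschild spacetime
has none \cite{sb1}. Inextendibility has since been proved for timelike complete
globally hyperbolic spacetimes \cite{GLS}, and for explicit families such as Kasner
spacetimes \cite{miethke} and some FLRW spacetimes \cite{sb3}.

In dimension $2+1$, the vacuum solutions are exactly the spacetimes of constant
curvature. The maximal globally hyperbolic ones with closed Cauchy surfaces were
classified by Mess \cite{mess} and Scannell \cite{scannell}; see also \cite{BB}.
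Their curvature does not blow up, and their universal coverings extend analytically,
at least locally. An obstruction to extending them must therefore come from the
dynamics of the fundamental group.

\subsection{Extensions in constant curvature}
We write MGHC for maximal globally hyperbolic with compact Cauchy hypersurfaces. The
universal covering $\wM$ of such a spacetime $M$ of constant curvature has a natural
boundary in the model space. A boundary point is \emph{wandering} if it has a
neighborhood whose intersection with $\wM$ injects in $M$
(Definition~\ref{def.wander}). Such a neighborhood can be glued to $M$. This raises
two questions.
\begin{enumerate}
\item \emph{Are there other extensions?} The boundary of $M$ in a continuous
extension has no evident relation with the boundary of $\wM$ in the model.
\item \emph{Where are the wandering points?} Even in dimension $2+1$, the boundary
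of $\wM$ is in general far from smooth.
\end{enumerate}

\begin{thm}\label{thm.A}
Let $M$ be an MGHC spacetime of constant curvature and of dimension at least $3$.
The following are equivalent:
\begin{enumerate}
\item $M$ has a continuous extension;
\item $M$ has an extension of constant curvature;
\item the boundary of $\wM$ has a wandering point.
\end{enumerate}
Moreover, near every wandering point, this boundary is a lightlike totally geodesic
hypersurface.
\end{thm}

\subsection{Cosmic censorship in dimension $2+1$}
Let the Cauchy surface be closed and oriented, of genus $g\geq 2$. The singularities
of $M$ are described by measured geodesic laminations, the \emph{bending
laminations}. There is one in the flat and de Sitter cases, and there are two in the
anti-de Sitter case.

\begin{thm}\label{thm.B}
Such a spacetime has a continuous extension if and only if one of its bending
laminations has a closed leaf.
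\end{thm}

For each value of the curvature, the marked solutions form a connected real analytic
manifold of dimension $12g-12$, the \emph{phase space}. (In nonnegative curvature we
take the future complete ones.)

\begin{cor}[Strong cosmic censorship]\label{cor.C}
The spacetimes with a continuous extension lie in a countable union of proper real
analytic subsets of the phase space. In particular they form a meagre set of measure
zero. This set is nevertheless dense.
\end{cor}

For example, the anti-de Sitter spacetime defined by two hyperbolic metrics has no
continuous extension if every simple closed curve has different lengths in the two
metrics.

The extension attached to a closed leaf is the classical one of Misner
\cite{misner}, and we claim no novelty for it. The question of extending flat
spacetimes as flat spacetimes goes back to \cite{mess}; see also \cite{barflat}. We
know of no earlier treatment of continuous extensions for these families.

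The first part of the proof (\S\ref{sec.cont}) starts from Sbierski's boundary
charts, and uses his idea of confining timelike homotopies to such a chart
\cite{sb1,sb2}. The second part (\S\ref{sec.flat}) counts light rays. Those which
enter $M$ through a wandering piece of boundary, and travel for a definite affine
time, have finite total flux. We show that if the piece is curved, each dyadic scale
contributes a definite amount to this flux. The argument is in the spirit of
Hawking's proof that compact Cauchy horizons have no expansion \cite[\S8.5]{HE},
although our horizons are neither compact nor smooth.

\section*{Notations}
\begin{itemize}
\item A spacetime $M$ is a smooth connected time-oriented lorentzian manifold, of
dimension $n+1\geq3$. Its fundamental group is $\Gamma$. We write $x\ll y$ and
$x\leq y$ for the chronological and causal relations.

\item A \emph{continuous extension} of $M$ is a connected smooth manifold $M'$ of the
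same dimension, with a continuous lorentzian metric, together with a smooth
isometric embedding $M\subset M'$ that is not onto.

\item The curvature is $\kappa\in\{0,-1,1\}$. The model $X$ is Minkowski space if
$\kappa=0$. Otherwise it is the quadric $\la x,x\ra=\kappa$ in $\R^{n,2}$ or
$\R^{n+1,1}$. Its lightlike geodesics are straight lines $s\mapsto q+sk$.

\item A \emph{lightlike function} on $X$ is an affine function with nonzero lightlike
gradient $-\xi$ if $\kappa=0$, and a function $\ell_\xi=-\la\cdot,\xi\ra$ with $\xi$
nonzero and lightlike if $\kappa\neq0$. Its zero set is a lightlike totally geodesic
hypersurface. We normalize $\xi$ to have length $1$ for an auxiliary euclidean norm,
and we put $\la\ell,\ell'\ra=\la\xi,\xi'\ra$. The gradients on $X$ satisfy
\begin{equation}\label{eq.grad}
\la\nabla\ell,\nabla\ell'\ra=\la\ell,\ell'\ra-\kappa\,\ell\ell',
\qquad \la\nabla\ell,\nabla\ell\ra=-\kappa\,\ell^2 .
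\end{equation}
Along a timelike geodesic of unit speed, $\ddot\ell=\kappa\ell$.

\item The letters $c$ and $C$ denote positive constants that may change from line to
line.
\end{itemize}

\section{Universal coverings and their boundaries}\label{sec.cover}

Let $M$ be an MGHC spacetime of constant curvature. If $M$ is geodesically complete,
we regard the boundary of $\wM$ as empty. Otherwise, up to time reversal, $M$ has
the form described below. This is due to Mess, Bonsante, Barbot and Scannell
\cite{mess,bonsante,barflat,ba1,scannell}. The three cases are presented together,
in all dimensions, in \cite{ABBZ}.

\subsection{The flat and anti-de Sitter cases}
Here $\wM$ is a domain
\[
\Omega=\{x\in X:\ \ell(x)>0\text{ for all }\ell\in\cL\},
\]
where $\cL$ is a closed set of lightlike functions. If $\kappa=0$, these functions
increase towards the future, their gradients are not all parallel, and $M$ is future
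timelike complete. If $\kappa=-1$, then $\cL=\{\ell_\xi:\xi\in\Lambda\}$, where
$\Lambda$ is an achronal topological sphere in the conformal boundary, and
$\Omega=E(\Lambda)$. The closure of $\Omega$ meets the conformal boundary only along
$\Lambda$.

We use the following properties.
\begin{enumerate}
\item[(P1)] $\Omega$ is causally convex in the universal covering of $X$, and it is
convex in small convex projective charts. Two points $x\ll y$ of $\Omega$ are joined
in $\Omega$ by a unique timelike geodesic, which depends continuously on them.
\item[(P2)] For each future lightlike vector $k$ at a point of $\Omega$, some
$\ell\in\cL$ satisfies $d\ell(k)>0$.
\item[(P3)] For each $\ell\in\cL$, some $\ell'\in\cL$ satisfies
$\la\ell,\ell'\ra\neq0$.
\item[(P4)] Every past inextendible causal curve of $\Omega$ has a past endpoint
in $X$.
\end{enumerate}
Property (P1) is part of the classification. For $\kappa=0$, (P3) is clear. It gives
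a function $\ell+\ell'$ that is positive on $\Omega$ and has timelike gradient, and
(P4) follows. For $\kappa=-1$, if (P3) failed for $\ell_\xi$, then $\Lambda$ would
lie on the light cone of $\xi$. It would contain $-\xi$, and $\Omega$ would be empty.
If (P4) failed, a point of $\Omega$ would be causally related to a point of
$\Lambda$. Finally, if (P2) failed, the whole past ray directed by $k$ would stay in
$\Omega$, contradicting (P4).

\subsection{The de Sitter case}\label{sub.dS}
Identify $b\in X$ with the open round ball $\{\xi:\ell_\xi(b)<0\}$ of the conformal
sphere $\mathbb S^n$, so that smaller balls lie in the future. Two balls $b,b'$ can
be disjoint only if $\la b,b'\ra\leq-1$.

Let $Y\neq\mathbb S^n$ be a simply connected M\"obius manifold, with developing map
$D:Y\to\mathbb S^n$. A \emph{ball} of $Y$ is an open set that $D$ maps
homeomorphically onto a round ball. It is \emph{proper} if the same holds for the
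closures. Then $\wM$ is the set of proper balls of some such $Y$, and $M$ is future
timelike complete.

The intersection of two round balls is connected. Hence $D$ is injective on the
union of two balls of $Y$ that meet. Fix $o\in Y$, and let $W$ be the union of the
balls containing $o$. Then $D$ is injective on $W$, and
$\Lambda=\mathbb S^n\setminus D(W)$ is closed and nonempty. Put
$\cL=\{\ell_\xi:\xi\in\Lambda\}$ and $\ell_o=\ell_{D(o)}$. The proper balls
containing $o$ form an open subset of $\wM$ that contains its own past. It is
isometric to
\[
\Omega=\{b\in X:\ \ell_o(b)<0,\ \ell(b)>0\text{ for all }\ell\in\cL\}.
\]
These sets cover $\wM$, and we use them as charts. They satisfy (P1). They satisfy
(P2) because a past lightlike ray consists of balls that exhaust the complement of
one point of their common boundary, and this point is not in $\Lambda$. They satisfy
(P3) as soon as $\Lambda$ has two points.

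\subsection{Wandering points}\label{sub.wander}
A \emph{past boundary point} is a point $e\in\partial\Omega$ that is the past
endpoint of a timelike curve of $\Omega$. (When $\kappa=1$ we then have
$\ell_o(e)<0$.) Future boundary points occur only when $\kappa=-1$, and they are
treated by reversing time.

The elements of $\cL$ that vanish at $e$ increase towards the future there. By
compactness, so do those that vanish near $e$. Take a small box $B$ around $e$ in a
projective chart $(x_0,x)\in\R\times\R^n$, with $\partial_0$ future timelike. Then
\[
B\cap\Omega=\{x_0>f(x)\},
\]
where $f$ is a convex Lipschitz function, the maximum of the affine functions whose
graphs are the zero sets of these elements.

\begin{defin}\label{def.wander}
The point $e$ is \emph{wandering} if $B$ can be chosen so that $B\cap\Omega$ injects
in $M$.
\end{defin}

\begin{prop}\label{pro.glue}
If there is a wandering point, then $M$ has an extension of constant curvature.
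\end{prop}

\begin{proof}
Glue $B$ to $M$ along $B\cap\Omega$. We must check that the result is Hausdorff. It
suffices to show that if $z_j\in B\cap\Omega$ tends to $z\in B\cap\partial\Omega$,
then the projections of the $z_j$ leave every compact subset of $M$.

Let $T:M\to\R$ be a time function whose levels are Cauchy hypersurfaces, lifted to
$\wM$. For fixed small $t>0$ and large $j$ we have $z_j\ll z+t\partial_0$. The curve
$t\mapsto z+t\partial_0$ is past inextendible in $\wM$, so $T$ tends to $-\infty$
along it as $t\to0$. Hence $T(z_j)\to-\infty$.
\end{proof}

\section{Continuous extensions}\label{sec.cont}

We need two known facts about a continuous extension $M'$ of a globally hyperbolic
spacetime $M$.

\begin{thm}[Sbierski {\cite[Proposition 2.2]{sb2}}, see also \cite{sb1}]
\label{thm.chart}
There is a chart $Q=(-\eps_0,\eps_0)\times(-\eps_1,\eps_1)^n$ of $M'$, with
coordinates $(t,v)$, in which the metric is as close as we wish to $-dt^2+dv^2$, and
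which has the following property. There is a Lipschitz function $\varphi$ with
$\varphi(0)=0$, whose graph is achronal in $Q$ and disjoint from $M$, such that
$U=\{t>\varphi(v)\}$ is contained in $M$.
\end{thm}

\begin{thm}[Galloway, Ling, Sbierski \cite{GLS}]\label{thm.GLS}
If $M$ is past timelike geodesically complete, then no smooth timelike curve of $M'$
that is past directed in $M$ can run in $M$ up to an endpoint outside $M$. The same
holds for the future.
\end{thm}

\begin{prop}\label{pro.cont}
If an MGHC spacetime $M$ of constant curvature has a continuous extension, then the
boundary of $\wM$ has a wandering point.
\end{prop}

\begin{proof}
Take the chart of Theorem~\ref{thm.chart}. We may assume that nonzero vectors with
$|dv|\leq|dt|/2$ are timelike, and that causal vectors satisfy $|dv|\leq2|dt|$.
Orient time in $M$ so that $\partial_t$ is future directed on $U$. By
Theorem~\ref{thm.GLS}, $M$ is not past complete. So, with this orientation, it is as
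in \S\ref{sec.cover}.

Since the graph is achronal, a future timelike curve of $Q$ that starts in $U$ stays
in $U$. Choose $b>0$ so small that $K=\{|t|\leq4b,\ |v|\leq10b\}$ lies in $Q$. Put
\[
N=\{|t|\leq b,\ |v|\leq b\},\qquad y=(4b,0).
\]
Each $p\in N\cap U$ is joined to $y$ by a timelike segment in $U$. Every timelike
curve of $U$ from $p$ to $y$ lies in $K$.

The set $U$ is simply connected. Choose a lift $\wU\subset\wM$, and write $\tilde p$
for the lift of $p\in U$. If $\kappa=1$, take the chart $\Omega$ defined by a point
$o$ of the ball $\tilde y$. In all cases, $\Omega$ contains the past of $\tilde y$,
hence the lift of $N\cap U$.

\smallskip
\emph{Step 1: for $p\in N\cap U$, every timelike curve of $\wM$ from $\tilde p$ to
$\tilde y$ lies in $\wU$.}

The piecewise smooth timelike curves from $\tilde p$ to $\tilde y$ form a connected
set for uniform convergence. Indeed, by (P1), we can deform any of them to the
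geodesic, by replacing longer and longer initial arcs with geodesics.

The curves contained in $\wU$ form a nonempty open subset. This subset is also
closed. A limit of such curves projects into $K\cap\overline U\cap M$, which equals
$K\cap U$ because the graph is disjoint from $M$. The limit is therefore the lift,
starting at $\tilde p$, of a curve of $U$. This proves the claim.

We will use it in the following form:
\begin{equation}\label{eq.cone}
p\in N\cap U,\quad w\in U,\quad \tilde p\ll\tilde w\ll\tilde y
\quad\Longrightarrow\quad |v(w)-v(p)|\leq2\,\bigl(t(w)-t(p)\bigr).
\end{equation}

\smallskip
\emph{Step 2: as $s\downarrow0$, the lift of $p_s=(s,0)$ converges to a past boundary
point $e$.}

This timelike curve is past inextendible in $\wM$. For $\kappa\leq0$, apply (P4).
For $\kappa=1$, a curve with no endpoint in $X$ tends to past conformal infinity. The
length of the geodesic from $\tilde p_s$ to $\tilde y$ would then be unbounded. But
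by Step 1 this geodesic projects to a timelike curve in $K$, and such curves have
bounded length.

\smallskip
\emph{Step 3: the lift of $\partial N\cap U$ does not accumulate at $e$.}

Suppose that $z_j\in\partial N\cap U$ and $\tilde z_j\to e$. We may assume that
$z_j\to z\in\partial N\cap\overline U$. For $0<s<b$ we have $e\ll\tilde p_s$ in the
model. By (P1), $\tilde z_j\ll\tilde p_s\ll\tilde y$ in $\Omega$ for large $j$. Apply
\eqref{eq.cone}, let $j\to\infty$, and then let $s\to0$. We get $|v(z)|\leq-2t(z)$.
Since $z\in\partial N$, it follows that $t(z)\leq-b/2$.

Put $w_1=z+(b/8,0)$ and $w_2=z+(b/4,0)$. These points lie in $N\cap U$, and
$t(w_2)<0$. For large $j$ the segment from $z_j$ to $w_1$ is timelike, so
$\tilde z_j\ll\tilde w_1$. The causal relation of the universal covering of $X$ is
closed. Hence $e\leq\tilde w_1\ll\tilde w_2$, and so $e\ll\tilde w_2$. Therefore
$\tilde p_s\ll\tilde w_2\ll\tilde y$ for small $s$. Now \eqref{eq.cone} gives
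$t(w_2)\geq s>0$, a contradiction.

\smallskip
\emph{Step 4: $e$ is wandering.}

By Step 3, there is a box $B$ around $e$ that is disjoint from the lift of
$\partial N\cap U$. The set $N\cap U$ is closed in $M$. So this lift contains the
frontier in $\wM$ of the lift $V$ of $\operatorname{int}(N)\cap U$. The set
$B\cap\Omega$ is connected, meets $V$, and misses the frontier of $V$. Hence
$B\cap\Omega\subset V\subset\wU$, and $\wU$ injects in $M$.
\end{proof}

\begin{rem}
The proofs of Propositions~\ref{pro.glue} and~\ref{pro.cont} use the description of
$\wM$, but not the compactness of the Cauchy hypersurfaces. They therefore apply also
to the globally hyperbolic black-hole regions $\Gamma\backslash E(\Lambda^+)$ of
\cite[\S10.4]{ba2}. Compactness is essential in the next section.
\end{rem}

\section{Flatness of the wandering boundary}\label{sec.flat}

This section proves the following statement. Together with
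Propositions~\ref{pro.glue} and~\ref{pro.cont}, it gives Theorem~\ref{thm.A}.

\begin{prop}\label{pro.flat}
Near a wandering point, the function $f$ of \S\ref{sub.wander} is affine.
\end{prop}

Fix a smooth spacelike Cauchy hypersurface $\Sigma\subset M$, with future unit normal
$\nu$ and preimage $\wS\subset\wM$. Since $\Sigma$ is compact, there is
$\delta\in(0,1)$ such that the points $p^\pm=\exp_p(\pm\delta\nu)$ exist in $\wM$ for
all $p\in\wS$. When $\kappa=1$, lightlike functions are evaluated on $\wM$ through
the developing map.

Fix also a small box $B$ such that $B\cap\Omega$ injects in $M$, and write
$q(x)=(f(x),x)$. At a point $x$ where $f$ is differentiable, let
\[
L_x(x_0',x')=x_0'-f(x)-\nabla f(x)\cdot(x'-x).
\]
Some element $\ell^x\in\cL$ vanishes at $q(x)$. On $B$ we have $\ell^x=\rho_xL_x$,
where $\rho_x$ is a smooth positive function, and $\rho_x$, $1/\rho_x$, $d\rho_x$ are
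bounded independently of $x$. Using a smooth orthonormal frame, we identify a future
lightlike vector $k$ at a point of $B$ with its spatial part in $\R^n$.

\subsection{Two consequences of compactness}

\begin{lem}\label{lem.clock}
There is a constant $C_0$ such that, for every $p\in\wS$ and all lightlike functions
$\ell,\ell'$ that are nonnegative at $p^+$ and $p^-$,
\[
|\la\ell,\ell'\ra|\leq C_0\,\ell(p)\,\ell'(p).
\]
\end{lem}

\begin{proof}
The equation $\ddot\ell=\kappa\ell$ gives
$\ell(p^\pm)=\alpha\,\ell(p)\pm\beta\,d\ell(\nu)$, where $\alpha,\beta>0$ depend only
on $\delta$. Hence $|d\ell(\nu)|\leq C\ell(p)$. By the second formula in
\eqref{eq.grad}, the component of $\nabla\ell$ tangent to $\wS$ also has norm at most
$C\ell(p)$. The same holds for $\ell'$. Now apply the first formula in
\eqref{eq.grad}.
\end{proof}

Call $(x,k)$ a \emph{ray} if $f$ is differentiable at $x$, and $k$ is a future
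lightlike vector at $q(x)$ with $dL_x(k)>0$. The geodesic $q(x)+sk$ then lies in
$\Omega$ for small $s>0$. Its maximal continuation in $\wM$ meets $\wS$ at exactly
one parameter $s_0>0$. Call the ray \emph{long} if $s_0>1$, and let $\mathcal G$ be
the set of long rays.

\begin{lem}\label{lem.flux}
$\displaystyle\int_{\mathcal G}\frac{dL_x(k)}{|k|}\,dx\,dk<\infty$.
\end{lem}

\begin{proof}
Each future light cone carries the Lorentz invariant measure $dk/|k|$. By Liouville's
theorem, its product with the volume form is invariant under the geodesic flow. So
the flux measure $|\iota_k\mathrm{vol}|\otimes dk/|k|$ on the lightlike vectors based
on a hypersurface is preserved when these vectors flow transversally to another
hypersurface. By the area formula, this also holds for Lipschitz hypersurfaces. Up to
bounded factors, the integral in the statement is the flux of $\mathcal G$ through
the graph of $f$.

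Send a long ray to its tangent vector $k_\Sigma$ at $\wS$, and project this vector to
$M$. This map is injective. Indeed, suppose that $\gamma\in\Gamma$ maps one ray to
another. Both have their initial parts in $B\cap\Omega$. So $\gamma$ maps a point of
$B\cap\Omega$ into $B\cap\Omega$, and $\gamma=1$.

It remains to bound the size of $k_\Sigma$, measured in the frame $\nu$. Let $k$ be a
future lightlike vector of size $1$ at $p\in\wS$. By (P2), there are $\ell\in\cL$ and
$T>0$ with $\ell(p)-T\,d\ell(k)<0$. The past geodesic from $(p,k)$ then leaves $\wM$
before affine time $T$. This inequality is an open condition on $(p,k)$, and $\Sigma$
is compact, so one value of $T$ works for all $(p,k)$.

The past geodesic directed by $k_\Sigma$ stays in $\wM$ for affine time $s_0>1$.
Hence $k_\Sigma$ has size at most $T$. The vectors of size at most $T$ have finite
flux through $\Sigma$.
\end{proof}

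\subsection{Construction of long rays}\label{sub.long}
Fix a unit vector $u\in\R^n$. For small $h>0$, suppose that $f$ is differentiable at
$x$ and at $x+hu$, and put
\[
\Delta=\Delta_h(x)=\partial_uf(x+hu)-\partial_uf(x),\qquad
\eps=\eps_h(x)=h\,\Delta_h(x).
\]
By convexity $0\leq\Delta\leq C$. Assume that $\Delta>0$, and write $q=q(x)$ and
$\ell=\ell^{x+hu}$. All constants below are independent of $x$ and $h$.

Convexity gives
$0\leq L_{x+hu}(q)=f(x)-f(x+hu)+h\,\partial_uf(x+hu)\leq\eps$, and therefore
\begin{equation}\label{eq.gap}
0\leq\ell(q)\leq C\eps .
\end{equation}
By \eqref{eq.grad}, there is a future lightlike vector $k_*$ at $q$, with
$c\leq|k_*|\leq C$, such that
\begin{equation}\label{eq.kstar}
\nabla\ell(q)=-k_*+O(\eps^2).
\end{equation}
For a small parameter $\eta>0$, to be fixed later, define
\[
\mathcal K_h(x)=\Bigl\{k\in\R^n:\ \frac{\eta}{2\eps}<|k|\leq\frac{\eta}{\eps},
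\quad \angle(k,k_*)\leq\eps\Bigr\}.
\]
Its Lebesgue measure is at least $c\,\eta^n\eps^{-n}\eps^{n-1}=c\,\eta^n/\eps$.

\begin{lem}\label{lem.long}
One can choose $\eta$ so that, for all small enough $h$ and all
$k\in\mathcal K_h(x)$, the pair $(x,k)$ is a long ray and
$dL_x(k)\geq c\,\Delta^2|k|$.
\end{lem}

\begin{proof}
At $q$ we have $dL_x=-\la k_0,\cdot\ra$ for a future lightlike vector $k_0$ with
$c\leq|k_0|\leq C$. The covectors $dL_x$ and $dL_{x+hu}$ both take the value $1$ on
$\partial_0$, and their values on $u$ differ by $\Delta$. Moreover
$d\ell=\rho_{x+hu}\,dL_{x+hu}+O(\eps)$ at $q$. With \eqref{eq.kstar}, this gives
$\angle(k_0,k_*)\geq c\Delta-C\eps$.

Since $\eps=h\Delta$, for small $h$ we get $\angle(k_0,k)\geq c\Delta$ for all
$k\in\mathcal K_h(x)$. Thus
\[
dL_x(k)=|k_0|\,|k|\,\bigl(1-\cos\angle(k_0,k)\bigr)\geq c\,\Delta^2|k| ,
\]
and $(x,k)$ is a ray.

Suppose that it is not long, so that $p=q+s_0k\in\wS$ with $s_0\leq1$. By
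\eqref{eq.kstar} we have $|d\ell(k)|\leq C\eps^2|k|\leq C\eta\eps$. Lightlike
functions are affine along lightlike geodesics, so \eqref{eq.gap} gives
$\ell(p)\leq C\eps$.

Assume here that $\kappa\leq0$; the remaining case is treated in
\S\ref{sub.dSlong}. The functions $\ell$ that occur lie in a compact subset of $\cL$.
By (P3), we can choose $\ell'$ from a fixed finite subset of $\cL$ so that
$|\la\ell,\ell'\ra|\geq c$. If $h$ is so small that $\eps\leq\eta$, then
$\ell'(p)\leq C(1+|k|)\leq C\eta/\eps$. Both functions are positive on $\wM=\Omega$.
So Lemma~\ref{lem.clock} gives
\begin{equation}\label{eq.contra}
c\leq|\la\ell,\ell'\ra|\leq C_0\,\ell(p)\,\ell'(p)\leq C\eta ,
\end{equation}
with $c$ and $C$ independent of $\eta$. This is false if $\eta$ is small.
\end{proof}

\subsection{The de Sitter case}\label{sub.dSlong}
Let $\kappa=1$. The point $p$ may now lie outside the chart $\Omega$, so the
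hypothesis of Lemma~\ref{lem.clock} has to be checked. Since $\Delta>0$, the set
$\Lambda$ has at least two points, and (P3) holds. Choose $\ell'$ as above.

Write $\ell=\ell_\xi$ and $q_1=q(x+hu)$. Both $q$ and $q_1$ are balls of $Y$
containing $o$, and $\xi\in\Lambda$ lies on the boundary of $D(q_1)$. The ball $p$ is
contained in $q$.

We have $\la\xi,q_1\ra=0$. Also $\nabla\ell(q)=-\xi-\ell(q)\,q$, so
$k_*=\xi+O(\eps)$. Hence $|\la k,q_1\ra|\leq C\eps|k|\leq C\eta$. Since
$\la q,q_1\ra$ is close to $1$, we get $\la p,q_1\ra>0$ for small $\eta$. So the
images of $p$ and $q_1$ meet. Both balls lie in $W$, where $D$ is injective, so they
meet in $Y$.

The ball $p^-$ contains $p$. Therefore $D$ is injective on $p^-\cup q_1$. Suppose
that $\xi\in D(p^-)$. Take a ball inside $D(q_1)$ that contains $D(o)$ and is tangent
to its boundary at $\xi$ only, and enlarge it slightly. We obtain a ball in
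$D(p^-\cup q_1)$ containing $D(o)$ and $\xi$. This contradicts $\xi\notin D(W)$.
Hence $\ell(p^-)\geq0$.

If $o\in p^-$, then $p^-\in\Omega$ and $\ell'(p^-)>0$. If $o\notin p^-$, injectivity
on $p^-\cup q_1$ gives $\ell_o(p^-)\geq0$, and we replace $\ell'$ with $\ell_o$. The
bounds $|\la\ell,\ell'\ra|\geq c$ and $\ell'(p)\leq C\eta/\eps$ still hold, because
$D(o)$ is at positive distance from $\Lambda$.

In both cases $\ell$ and $\ell'$ are nonnegative at $p^-$. They are then nonnegative
at the smaller ball $p^+$. We obtain \eqref{eq.contra} again, and
Lemma~\ref{lem.long} is proved.

\subsection{Proof of Proposition~\ref{pro.flat}}
Suppose that $f$ is not affine on a small ball centered at the given point. The
Hessian of $f$ is a nonnegative matrix-valued measure. So there are a unit vector $u$
and a smooth function $0\leq\chi\leq1$, supported in this ball, such that
$m=\int\chi\,d(\partial_u^2f)>0$. It follows that
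\begin{equation}\label{eq.limit}
\int\chi(x)\,\frac{\Delta_h(x)}{h}\,dx\longrightarrow m\qquad(h\to0).
\end{equation}

Let $h$ run through the numbers $2^{-j}$ with $j$ large. For almost every $x$, all
the $\Delta_h(x)$ are defined. By convexity $\Delta_{h/2}(x)\leq\Delta_h(x)$, so
$\eps_{h/2}(x)\leq\eps_h(x)/2$. Consequently, for fixed $x$, the sets
$\mathcal K_h(x)$ are pairwise disjoint. (We take $\mathcal K_h(x)$ empty when
$\Delta_h(x)=0$.) By Lemma~\ref{lem.long}, they consist of long rays, and
\[
\int_{\mathcal K_h(x)}\frac{dL_x(k)}{|k|}\,dk\ \geq\
c\,\frac{\Delta_h(x)^2}{\eps_h(x)}\ =\ c\,\frac{\Delta_h(x)}{h}.
\]
Here $c$ depends on $\eta$, which is now fixed. Summing over $j$ and integrating in
$x$, we get
\[
\int_{\mathcal G}\frac{dL_x(k)}{|k|}\,dx\,dk\ \geq\
c\sum_{h=2^{-j}}\int\chi(x)\,\frac{\Delta_h(x)}{h}\,dx .
\]
The series diverges by \eqref{eq.limit}. This contradicts Lemma~\ref{lem.flux}.\qed

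\begin{rem}
Let $(Z,g_Z)$ be a closed hyperbolic manifold of dimension $n\geq2$. The spacetimes
$-d\tau^2+s(\tau)^2g_Z$, with $s(\tau)=\tau$, $\sin\tau$ or $\sinh\tau$, have
universal coverings bounded by light cones. By Theorem~\ref{thm.A}, they have no
continuous extension. In general, Theorem~\ref{thm.A} does not say which flat pieces
of the boundary contain wandering points. We settle this point only in dimension
$2+1$ and genus at least two.
\end{rem}

\section{Spacetimes of dimension $2+1$}\label{sec.three}

From now on the Cauchy surface $S$ is closed and oriented, of genus $g\geq2$.

\subsection{Bending laminations}
We recall the description of the past singularity from \cite{mess,scannell,BB}. When
$\kappa=-1$, the future singularity is described in the same way by a second
lamination.

The spacetime determines a hyperbolic metric and a measured geodesic lamination
$\lambda$ on $S$. The universal covering $\mathbb H^2$ of this hyperbolic surface is
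realized as follows. If $\kappa=0$, it is the hyperboloid of unit timelike vectors.
If $\kappa=-1$, it is the boundary component of the convex hull of $\Lambda$ that is
dual to the past singularity. If $\kappa=1$, it is Thurston's pleated plane in
$\mathbb H^3$ for the projective surface $Y$. A \emph{stratum} is a leaf of the lifted
lamination, or the closure of a complementary region.
\begin{enumerate}
\item[(L1)] Let $r$ be a point of the past boundary at which at least two elements of
$\cL$ vanish. The ideal points $\xi$ of all the elements vanishing at $r$ have a
stratum as their convex hull. Two distinct points $r$ give the same stratum only if
it is a leaf of positive weight.
\item[(L2)] Suppose that $\lambda$ has a closed leaf of length $L$ and weight $a$.
Then $M$ contains an open set $(0,\tau_0)\times\R/L\mathbb Z\times(0,a)$ with metric
\begin{equation}\label{eq.misner}
-d\tau^2+s(\tau)^2\,d\theta^2+s'(\tau)^2\,dy^2 .
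\end{equation}
Here $s(\tau)=\tau$, $\sin\tau$, $\sinh\tau$ for $\kappa=0,-1,1$ respectively, and
$\tau$ is the cosmological time, a continuous positive function on $M$.
\item[(L3)] The hyperbolic metric and $\lambda$ give a homeomorphism from the phase
space onto the product of Teichm\"uller space with the space of measured laminations.
\end{enumerate}
We also use the standard fact that, on a closed surface, the leaves of positive
weight of a measured lamination are exactly its closed leaves.

When $\kappa=1$, the surface $Y$ is conformally a disc. So it contains no copy of
$\mathbb C$, and each chart $\Omega$ satisfies (P3).

\subsection{From a flat piece to a closed leaf}

\begin{prop}\label{pro.leaf}
If the past boundary contains a nonempty open subset $O$ of a plane $P=\{\ell=0\}$,
with $\ell\in\cL$, then $\lambda$ has a closed leaf.
\end{prop}

\begin{proof}
\emph{Step 1: each generator of $P$ through $O$ ends at a point of the singularity.}

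Let $q\in O$, and let $k=-\nabla\ell(q)$ be the future tangent vector of the
generator through $q$. By (P3), the ray $q-Rk$ leaves $\overline\Omega$. Let
$r=q-R_0k$ be its last point in $\overline\Omega$. Choose $R_j\downarrow R_0$ and
$\ell_j\in\cL$ with $\ell_j(q-R_jk)<0$. Put $a_j=d\ell_j(k)$. Then $a_j>0$ and
$0\leq\ell_j(q)\leq Ca_j$.

Complete $k$ to a frame $(k,k',w)$ at $q$, where $w$ is a unit vector tangent to $P$,
and $k'$ is lightlike, orthogonal to $w$, and satisfies $\la k,k'\ra=-1$. The
function $\ell_j$ is nonnegative on a fixed geodesic segment of $O$ through $q$
tangent to $w$. Hence $|d\ell_j(w)|\leq C\ell_j(q)\leq Ca_j$. By \eqref{eq.grad},
\[
d\ell_j(w)^2-2a_j\,d\ell_j(k')=-\kappa\,\ell_j(q)^2 ,
\]
so that $|d\ell_j(k')|\leq Ca_j$ too.

Thus the value and the differential of $\ell_j$ at $q$ are both $O(a_j)$. Since
$\ell_j$ is normalized, this forces $a_j\geq c$. A subsequence converges to some
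$\ell'\in\cL$ with $\ell'(r)=0$ and $d\ell'(k)>0$. In particular $\ell'\neq\ell$, and
(L1) applies to $r$.

\smallskip
\emph{Step 2: the corresponding strata have a common ideal point in $\mathbb H^2$.}

The generators that meet a small disc in $O$ give distinct points $r(t)$, where $t$
runs through an interval. Each of their strata contains a geodesic ending at the
ideal point $\xi$ of $\ell$. For $\kappa=0$ and $\kappa=-1$, the ideal boundary of
$\mathbb H^2$ is the circle of lightlike directions or the curve $\Lambda$, and the
claim follows.

For $\kappa=1$, put $\xi$ at infinity in the upper half-space model of $\mathbb H^3$.
The balls $r(t)$ become half-planes, and we may take their direction as the parameter
$t$. They are all disjoint from $\Lambda$, and by Step 1 each boundary line contains
a finite point of $\Lambda$. These lines are therefore the support lines of a convex
arc. If a line meets the arc in a segment, the ends of this segment are limits of
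contact points of nearby lines, so they lie in $\Lambda$.

It follows that, above some height, the strata of the $r(t)$ contain the vertical
cylinder over any compact subarc. The horizontal curves of this cylinder have length
tending to $0$ as the height grows. So the vertical geodesics in these strata are
asymptotic for the path metric of the pleated plane.

\smallskip
\emph{Step 3: $\lambda$ has an atom.}

If two of the $r(t)$ have the same stratum, we conclude by (L1). Otherwise infinitely
many strata share an ideal point. Then three distinct leaves share it.

Consider the horocyclic arcs centered at this point that join the two outer leaves.
Every leaf crossing one of these arcs ends at the same ideal point. So the arcs all
have the same transverse measure, which is positive because of the middle leaf. Their
lengths tend to $0$. Since $S$ is compact, a sequence of their projections converges
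to a point, and the leaf through this point has positive weight.
\end{proof}

\subsection{Misner coordinates}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
If $M$ has a continuous extension, apply Theorem~\ref{thm.A} and then
Proposition~\ref{pro.leaf}, reversing time if necessary.

Conversely, suppose that $\lambda$ has a closed leaf. In \eqref{eq.misner}, put
$z=s(\tau)^2$ and $\sigma=\theta+\int d\tau/s(\tau)$. Since $s'^2=1+\kappa z$, the
metric becomes
\[
z\,d\sigma^2-\frac{dz\,d\sigma}{\sqrt{1+\kappa z}}+(1+\kappa z)\,dy^2 .
\]
This expression is analytic and lorentzian across $z=0$. For small $z_0$, glue
$(-z_0,z_0)\times\R/L\mathbb Z\times(0,a)$ to $M$ along $\{z>0\}$. A sequence with
$z\to0^+$ has $\tau\to0$, so it leaves every compact subset of $M$. The result is
therefore Hausdorff, and it is an extension of $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.C}]
Let $\gamma$ be a closed leaf of a bending lamination. By (L2), its holonomy is the
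boost $\theta\mapsto\theta+L$, which fixes a spacelike geodesic of $X$ pointwise. For
each simple closed curve $\gamma$, this imposes a nontrivial real analytic equation
on the phase space.

\smallskip
-- \emph{The anti-de Sitter case.} The phase space is the product of two
Teichm\"uller spaces. An element of
$\mathrm{PSL}(2,\R)\times\mathrm{PSL}(2,\R)$ with a fixed point in the model has
conjugate components. So $\gamma$ has the same length in the left and right metrics.

\smallskip
-- \emph{The flat case.} The phase space is the bundle with fibres
$H^1(\Gamma,\R^{2,1})$, that is, the tangent bundle of Teichm\"uller space. The
translation part of $\gamma$ along its spacelike axis must vanish. Up to a constant
factor, this quantity is the differential of the length of $\gamma$, a nonzero linear
form on each fibre.

\smallskip
-- \emph{The de Sitter case.} The phase space is the space of complex projective
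structures on $S$. The squared trace of $\gamma$ in $\mathrm{PSL}(2,\mathbb C)$ must
be real. This is a nonconstant holomorphic function on the phase space.

\smallskip
There are countably many curves $\gamma$, which proves the first assertion. Density
follows from (L3), from Theorem~\ref{thm.B}, and from the density of weighted
multicurves among measured laminations.
\end{proof}

\end{document}
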